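\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\cE{{\mathcal{E}}}
\def\cG{{\mathcal{G}}}
\def\cI{{\mathcal{I}}}
\def\cM{{\mathcal{M}}}
\def\cY{{\mathcal{Y}}}
\def\cZ{{\mathcal{Z}}}

\begin{document}

\title{The exact bound for T-singularities in stable surfaces of given volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

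\begin{abstract}
Let $W$ be a normal projective surface with $K_W$ ample and only T-singularities, in any number. We find the largest possible value of $r-d$ for a singularity $\frac{1}{dn^2}(1,dna-1)$ of length $r$ on $W$. We do this for every $K_W^2\geq 9$, and for every $K_W^2$ when $W$ is not rational. The maximum grows like $\frac{25}{7}K_W^2$. With only one non Du Val singularity, the growth is at most $\frac{10}{3}K_W^2$.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

The moduli space of surfaces of general type is compactified by stable surfaces, by the work of Koll\'ar and Shepherd-Barron \cite{KSB88} and of Alexeev \cite{A94}. Stable surfaces with a given $K^2$ form a bounded family, and one would like to know how complicated their singularities can be.

We study this question for T-singularities, the quotient singularities which have a $\Q$-Gorenstein smoothing. Apart from the Du Val ones, they are the cyclic quotients $\frac{1}{dn^2}(1,dna-1)$ with $0<a<n$ coprime. Those with $d=1$ are the Wahl singularities. The minimal resolution is a chain of rational curves with self-intersections $-b_1,\ldots,-b_r$, where
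$$\frac{dn^2}{dna-1}=[b_1,\ldots,b_r]$$
is the Hirzebruch-Jung continued fraction. We call it a T-chain of \textit{length} $r$. The number $r-d$ bounds the index $n$, and it is the quantity to be estimated.

Let $W$ be a normal projective surface over $\C$ with only T-singularities and $K_W$ ample. We have a diagram
$$ \xymatrix{  & X  \ar[ld]_{\pi} \ar[rd]^{\phi} &  \\ S &  & W}$$
in which $X$ is the minimal resolution of $W$ and $S$ is a minimal model of $X$.

Following work of Y. Lee \cite{L99} and Rana \cite{R17}, Rana and Urz\'ua \cite[Theorem 1.1]{RU19} proved that $r-d\leq 4K_W^2$ when $W$ is not rational and has one singular point. They refined this for each Kodaira dimension of $S$, and realized equality by surfaces with $K_W^2-K_S^2\leq 2$. Evans and Smith \cite{ES20} proved $r\leq 4K_W^2+7$ for any number of Wahl singularities when $p_g>0$; the form $r\leq 4K_W^2+1$ for nonrational $W$ is stated in \cite[Remark 1.1]{FRU23}. Figueroa, Rana and Urz\'ua \cite{FRU23} bound weighted sums of the numbers $r-d$ over all the singularities. The bounds for an individual singularity all have slope $4$. We show that the correct slope is smaller, and we find the exact bound for each value of $K_W^2$.

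\begin{theorem} \label{main}
Assume that $W$ is not rational, which is automatic when $K_W^2\geq 9$. Then each non Du Val singularity of $W$ satisfies the following.
\begin{itemize}
\item[1.] If $K_W^2\leq 8$, then $r-d\leq 4K_W^2$.
\item[2.] If $K_W^2=9$, then $r-d\leq 35$.
\item[3.] If $K_W^2\geq 10$, then $$r-d\leq 4K_W^2-2\left\lceil \frac{3K_W^2-24}{14}\right\rceil.$$
\end{itemize}
For every positive integer value of $K_W^2$, the bound is attained by a Wahl singularity on a nonrational surface.
\end{theorem}

In particular $r-d\leq (25K_W^2+24)/7$, and equality occurs whenever $K_W^2\equiv 8 \pmod{14}$. Along the way we prove the three inequalities of \cite[Theorem 1.1]{RU19} without the hypothesis of one singular point, and we add a fourth.

\begin{theorem} \label{kodaira}
Each non Du Val singularity of $W$ satisfies the following.
\begin{itemize}
\item[1.] If $\kappa(S)=0$, then $r-d\leq 4K_W^2$.
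\item[2.] If $\kappa(S)=1$, then $r-d\leq 4K_W^2-2$.
\item[3.] If $\kappa(S)=2$, then $r-d\leq \max\{1,\,4(K_W^2-K_S^2)-4\}$.
\item[4.] If $p_g=p_g(W)\geq 1$, then $r-d\leq 4K_W^2-2p_g+2$. This is attained for all pairs of positive integers with $p_g-1\leq K_W^2\leq (14p_g+10)/3$.
\end{itemize}
\end{theorem}

Our extremal surfaces have many singular points. In the setting of \cite{RU19} the slope drops further.

\begin{theorem} \label{one}
If $W$ is not rational and has exactly one non Du Val singularity, then $r-d\leq \frac{10}{3}K_W^2+7$. For each $k\geq 2$ there is such a surface with $K_W^2=5k-4$ and $r-d=16k-9$.
\end{theorem}

\begin{remark}
We do not treat rational surfaces, which have $K_W^2\leq 8$. For one non Du Val singularity we only place the best slope between $\frac{16}{5}$ and $\frac{10}{3}$. As in \cite{RU19}, smoothability is not assumed, and we do not claim that the extremal surfaces are smoothable.
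\end{remark}

The inequalities are proved in Section \ref{bounding}. To isolate one singularity, one would like to smooth all the others, as is done symplectically in \cite{ES20}. A complex smoothing may not exist. We use instead the flips of \cite{HTU17}, performed on the surface alone as suggested in \cite[Introduction]{MNU24}. They produce Weil divisors which behave like the exceptional divisors of the missing smoothing, and which can still be compared with $S$. We then adapt the count and the long diagrams of \cite{R17,RU19}. A chain which violates Theorem \ref{main} contains many consecutive $(-2)$-curves, and the Picard number of $S$ leaves only two possibilities: a K3 surface, or an elliptic surface where the only horizontal curve in the T-chains is a section.

The second possibility gives the \textit{small surfaces} of Monreal, Negrete and Urz\'ua \cite{MNU24}, who classified them and found their geography. Section \ref{optimal} contains the surfaces attaining the bounds. For $K_W^2\geq 10$ they are small surfaces. For $K_W^2\leq 8$ we apply the same construction to a K3 surface, and $K_W^2=9$ needs a special K3 surface with two sections.

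\section{Bounding} \label{bounding}

We write $v=K_W^2$ and $\chi=\chi(\O_W)=\chi(\O_S)$, and we assume that $W$ has a non Du Val point. The orbifold Bogomolov-Miyaoka-Yau inequality \cite{La03} and Noether's formula give $v\leq 3e_{\rm orb}(W)<3e(W)\leq 3(12\chi-v)$, that is,
\begin{equation} \label{bmy}
v<9\chi.
\end{equation}
So $v\geq 9$ implies $\chi\geq 2$. From now on $W$ is not rational. If $S$ were ruled over a curve of positive genus, then the general fibre would avoid the singularities and meet $K_W$ negatively. Hence $K_S$ is nef.

A T-chain arises from $[4]$ if $d=1$, or from $[3,2,\ldots,2,3]$ of length $d$, by $r-d$ operations. Each operation adds a $2$ at one end and increases the other end by $1$ \cite[Proposition 3.11]{KSB88}. Let $-\alpha_j$ be the discrepancy of the $j$-th curve. The following facts come from this recursion; see \cite[Section 2]{FRU23} for its effect on discrepancies.

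\begin{itemize}
\item[(T1)] We have $\sum (b_j-2)=r-d+2$, and contracting the chain increases $K^2$ by $r-d+1$.

\item[(T2)] We have $0<\alpha_j<1$, $\alpha_1+\alpha_r=1$, and $\sum(1-\alpha_j)(b_j-2)=1$. If $b_j\geq 3$, then $\alpha_j\geq \frac12$. If $d=1$, then the curve coming from the initial $[4]$ has strictly the largest $\alpha_j$.

\item[(T3)] Group the operations into maximal \textit{runs} which add $2$'s on the same side, of lengths $u_1,\ldots,u_h$. Orient the chain so that the last run adds on the left, and put $s=u_h$ (or $s=0$ if $r=d$). Then $b_1=\cdots=b_s=2<b_{s+1}$ and $b_r\geq \max\{3,s+2\}$.

The $i$-th run \textit{raises} one entry, which does not change afterwards. Its value is $u_i+2$ if $i\geq 2$, it is $u_1+3$ if $i=1<d$, and it is $u_1+4$ if $i=d=1$. If $r>d$, every entry $\geq 4$ arises in this way. For $i<h$, the outermost $2$ added by the $i$-th run is raised by the next run, and the other $u_i-1$ survive. We call them the \textit{string} of the $i$-th run, and of the entry which that run raises. If $i=d=1$, the string is adjacent to this entry.
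\end{itemize}

We also use that $\chi(\O(A))=\chi(\O)+\frac12A\cdot(A-K)$ on a surface with T-singularities, whenever the Weil divisor $A$ is locally linearly equivalent to a multiple of $K$. Indeed, the correction terms are local \cite{Bl95}. They vanish because a local $\Q$-Gorenstein smoothing can be realized in a projective family \cite{Lo86}, where $K^2$ and $\chi(\O(jK))$ are constant.

\subsection{Exceptional divisors on a singular surface}

A \textit{model} is a normal projective surface $Y$ with rational singularities, together with a birational map to $S$. All canonical divisors are taken from one fixed rational $2$-form. Choose a smooth surface $V$ with birational morphisms $\varpi\colon V\to S$ and $\psi\colon V\to Y$. Let $e_j$ be the total transforms in $V$ of the points blown up by $\varpi$, and put $e_J=\sum_{j\in J}e_j$. The set of effective Weil divisors
$$\cE(Y)=\{\psi_*e_J\}_J$$
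does not depend on $V$. By a \textit{chain} we mean a reduced, connected, simple normal crossings chain of smooth rational curves.

\begin{lemma} \label{smooth}
Let $G\subset V$ be a chain. If $e_J\cdot G<0$, then $e_J\cdot G=-1$ and $e_J-G=e_{J'}$ for some $J'$. If $(K_V-e_J)\cdot G<0$, then this number is $-1$ and $e_J+G=e_{J'}$ for some $J'$.
\end{lemma}

\begin{proof}
Say $e_j\cdot G<0$ with $j\in J$. Right after the $j$-th blow-up, the image of $G$ is reduced and connected, and it meets the new $(-1)$-curve negatively. So it equals that curve, and $G=\sum c_ke_k$. Adjunction gives $\sum c_k(c_k+1)=2$, and so $G=e_j-e_I$ with $j\notin I$. Now $e_J\cdot G=-1+|I\cap J|$, which proves the first claim. For the second, write $K_V-e_J=\varpi^*K_S+e_{J^c}$. As $K_S$ is nef, the first claim applies to $J^c$.
\end{proof}

A \textit{lift} of a Weil divisor $A$ on $Y$ is a divisor $\tilde A$ on $V$ such that $\psi_*\O_V(\tilde A)=\O_Y(A)$ as sheaves of rational functions, and $R^1\psi_*\O_V(\tilde A)=0$.

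\begin{lemma} \label{lift}
Every Weil divisor has a lift. If $f\colon Y\to Z$ is a morphism of models, then $A\in\cE(Y)$ if and only if $f_*A\in\cE(Z)$ and
\begin{equation} \label{acyclic}
f_*\O_Y(A)=\O_Z(f_*A), \qquad R^1f_*\O_Y(A)=0.
\end{equation}
\end{lemma}

\begin{proof}
A $\psi$-nef line bundle is $\psi$-generated and has $R^1\psi_*=0$ \cite[Theorem 12.1]{Li69}. Start from $\lfloor\psi^*A\rfloor$, or from any lift of $A$, and repeatedly subtract a $\psi$-exceptional curve $G$ on which the divisor is negative. These curves are fixed components, so the direct image does not change, and the process ends at a $\psi$-nef lift $\tilde A_0$. This lift is unique, since $\O_V(\tilde A_0)$ is generated by $\O_Y(A)$. A step with intersection number $-1$ does not change $R^1\psi_*$ either. If we start from a lift, then all steps are of this kind, because $R^1\psi_*$ surjects onto $H^1$ of the restriction to $G$.

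By Lemma \ref{smooth}, the same process applied to $e_J$ or to $K_V-e_J$ preserves the form of the divisor, and has only steps with intersection number $-1$. So both divisors have $R^1\psi_*=0$. By duality, $H^1$ of $\O_V(e_J)$ with supports in the exceptional locus vanishes. Thus $e_J$ is a lift of $A=\psi_*e_J$, and $\tilde A_0=e_{J_0}$ for some $J_0$. Any other lift of $A$ is reached from $\tilde A_0$ by steps $B\mapsto B+G$ with $(B+G)\cdot G=-1$, that is, with $(K_V-B)\cdot G=-1$. By Lemma \ref{smooth} again, it has the form $e_{J'}$.

Finally, let $\tilde A$ be a lift of an arbitrary $A$. By the Leray spectral sequence, \eqref{acyclic} says that $\tilde A$ is a lift of $f_*A$. The previous paragraph, applied to $Y$ and to $Z$, gives the equivalence.
\end{proof}

Suppose that $Y$ has at most Wahl singularities. By (T1) we have
\begin{equation} \label{rho}
K_Y^2+\rho(Y)=K_S^2+\rho(S).
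\end{equation}
Let $\Lambda(Y)$ be the group of Weil divisors which are locally linearly equivalent to multiples of $K_Y$, and let $\cB(Y)=\cE(Y)\cap\Lambda(Y)$.

\begin{proposition} \label{mmp}
There are a model $Y_{\min}$ with at most Wahl singularities and nef canonical class, and an identification preserving intersection numbers
$$\Lambda(Y)=\Lambda(Y_{\min})\oplus\Z E_1\oplus\cdots\oplus\Z E_m,$$
where the sum is orthogonal and $E_i^2=-1$, such that $K_Y=K_{Y_{\min}}+\sum E_i$ and
$$\cB(Y)=\{A+E_I \ :\ A\in\cB(Y_{\min}),\ I\subset\{1,\ldots,m\}\}, \qquad E_I=\sum_{i\in I}E_i.$$
\end{proposition}

\begin{proof}
Suppose that $K_Y\cdot\Gamma<0$ for an irreducible curve $\Gamma$. A multiple of $K_Y$ is effective, so $\Gamma^2<0$, and there is a contraction $f\colon Y\to Z$ of $\Gamma$ to a quotient singularity or smooth point $z$. The germ of $Y$ along $\Gamma$ has a $\Q$-Gorenstein smoothing $\cY$, with parameter $t$, and $f$ extends to a contraction $\Phi\colon\cY\to\cZ$ onto a deformation of $(Z,z)$ \cite[Section 11]{KM92}. The threefold $\cY$ is terminal.

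We recall the two possibilities for $\Phi$ (compare \cite{HTU17}). The nearby fibre of $\cY$ has $b_2=1$, and $-K_{\cY}$ is $\Phi$-ample. So on that fibre $\Phi$ contracts either one $(-1)$-curve or nothing, and $\cZ$ is a smoothing with Milnor number $0$ or $1$ respectively. By \cite[Theorem 3.5]{KSB88}, there is a small modification $\Phi^+\colon\cY^+\to\cZ$ with $K_{\cY^+}$ $\Q$-Cartier and relatively ample, whose central fibre has T-singularities. The Milnor number of $\cZ$ is the number of exceptional curves of $\Phi^+$ plus the Milnor numbers of these T-singularities. When $\Phi$ is small, $K_{\cZ}$ is not $\Q$-Cartier. Therefore one of the following holds.

\begin{itemize}
\item[\textbf{(D)}] The point $z$ is smooth or Wahl, $\cZ$ is a $\Q$-Gorenstein smoothing, and $K_{\cY}=\Phi^*K_{\cZ}+\cG$, where $\cG$ is swept out by the $(-1)$-curves.
\item[\textbf{(F)}] The map $\Phi$ is small, and $\Phi^+$ has one exceptional curve $\Gamma^+$. Gluing its central fibre to $Z\setminus\{z\}$ gives a model $f^+\colon Y^+\to Z$ with at most Wahl singularities, and $K_{Y^+}\cdot\Gamma^+>0$.
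\end{itemize}

Near $\Gamma$, the divisors which are locally multiples of $K_Y$ are exactly the restrictions of $\Q$-Cartier Weil divisors $\cA$ on $\cY$. Indeed, on a terminal threefold such an $\cA$ is locally a multiple of the canonical class \cite[Corollary 5.2]{Ka88}. Conversely, let $A\in\Lambda(Y)$. After subtracting restrictions of local pluricanonical divisors of $\cY$ which do not contain $\Gamma$, we may assume that $A$ is Cartier. Line bundles on the germs $Y$ and $\cY$ are determined by their degree on $\Gamma$. So $A$ is a multiple of a disc transversal to $\Gamma$ plus the divisor of a meromorphic function on $(Z,z)$, and both extend. The same description holds for $\cY^+$, and for $\cZ$ in case (D).

\underline{Case (D)}. Put $E=\cG|_Y$, so that $K_Y=f^*K_Z+E$. We have $E^2=-1$ by \eqref{rho}. As $\cZ$ is smooth away from $z$, the description above gives $\Lambda(Y)=f^*\Lambda(Z)\oplus\Z E$. Let $A=f^*B+cE$. If \eqref{acyclic} holds, then Riemann-Roch gives $c(c-1)=0$. If $c\in\{0,1\}$, then $A\geq f^*B$ and $A-K_Y$ is $f$-nef, so \eqref{acyclic} holds by relative Kawamata-Viehweg vanishing. By Lemma \ref{lift}, $\cB(Y)=f^*\cB(Z)+\{0,E\}$.

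\underline{Case (F)}. Define a bijection on $\Q$-divisors by
$$\theta(cK_Y+f^*B)=cK_{Y^+}+(f^+)^*B.$$
It preserves intersection numbers, since $K_Y^2=K_{Y^+}^2$ by \eqref{rho}. Suppose that $A=cK_Y+f^*B$ is the restriction of $\cA$, and choose $K_{\cY}$ restricting to $K_Y$. A multiple of $\cA-cK_{\cY}$ is principal. Hence the strict transform $\cA^+$ on $\cY^+$ is $\Q$-Cartier, and it restricts to $\theta(A)$. The argument is symmetric, so $\theta(\Lambda(Y))=\Lambda(Y^+)$.

We claim that \eqref{acyclic} holds if and only if $\cM=\Phi_*\O(\cA)$ has depth $3$ at $z$. The sheaf $\O(\cA)$ is Cohen-Macaulay \cite[Corollary 5.25]{KM98}, and so it restricts to $\O_Y(A)$. If \eqref{acyclic} holds, then $R^1\Phi_*\O(\cA)=0$ by Nakayama's lemma, and $\cM/t\cM=f_*\O_Y(A)$ has depth $2$. Conversely, let $\cM$ have depth $3$, and take $\cZ$ Stein. As $\Gamma$ has codimension $2$, we have
$$H^1(\cY,\O(\cA))\subset H^1(\cY\setminus\Gamma,\O(\cA))=H^1(\cZ\setminus\{z\},\cM)=0.$$
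So $R^1f_*\O_Y(A)=0$, and $f_*\O_Y(A)=\cM/t\cM$ is reflexive. This proves the claim. The same proof applies to $\cA^+$, which has the same direct image $\cM$. By Lemma \ref{lift}, $\theta(\cB(Y))=\cB(Y^+)$.

We now replace $Y$ by $Z$ or by $Y^+$, and repeat. Step (D) lowers $\rho$. Step (F) keeps $\rho$ and lowers no discrepancy, while $\Gamma^+$ has negative discrepancy over $Y$. So it lowers the finite number of divisors with negative discrepancy. Hence the process ends.
\end{proof}

Since $0\in\cB(Y_{\min})$, each $E_I$ lies in $\cB(Y)$, and so it is effective. We put $P=K_Y-\sum E_i$. If $Y$ is smooth, then the $E_i$ are the total exceptional divisors of $Y\to S$, and $P$ is the pull-back of $K_S$. The second part of the next statement is an algebraic counterpart of a relation of Fintushel and Stern among Seiberg-Witten basic classes \cite{FS95}.

\begin{corollary} \label{curves}
\begin{itemize}
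\item[1.] We have $P^2\geq K_S^2$ and $\rho(Y)-m\leq\rho(S)$. If $L$ is a nef $\Q$-divisor on $Y$, then $P\cdot L\geq\varpi^*K_S\cdot\psi^*L$.
\item[2.] Let $G$ be a chain in the smooth locus of $Y$. Then $P\cdot G\geq0$. Moreover, either $G\cdot E_i\geq0$ for all $i$, or $G=E_c-E_I$ for some $c\notin I$.
\end{itemize}
\end{corollary}

\begin{proof}
The number $P^2=K_{Y_{\min}}^2$ is the volume of $K_{Y_{\min}}$, which is at least that of $K_S$. The bound on $\rho(Y)-m$ follows from \eqref{rho}. Since $\sum E_i=\psi_*e_J$ for some $J$, we have $P=\psi_*(\varpi^*K_S+e_{J^c})$. This proves the first part.

Write $G=\overline G-\sum c_iE_i$ with $\overline G\in\Lambda(Y_{\min})$ and $c_i=G\cdot E_i$. Apply Lemma \ref{smooth} on the minimal resolution of $Y$. For $A\in\cB(Y)$, it says that $A\cdot G<0$ implies $A-G\in\cB(Y)$, and that $(K_Y-A)\cdot G<0$ implies $A+G\in\cB(Y)$.

If $P\cdot G<0$, take $A=\sum E_i$. Then $\overline G$ is effective on $Y_{\min}$, and this contradicts the nefness of $K_{Y_{\min}}$. If $c_i<0$, take $A=E_i$. Then $c_i=-1$, the other $c_k$ are $0$ or $1$, and $-\overline G$ is effective on $Y_{\min}$. Hence $(P+E_i)\cdot G<0$, and $A=\sum_{k\neq i}E_k$ shows that $\overline G$ is also effective on $Y_{\min}$. So $\overline G=0$.
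\end{proof}

When $G=E_c-E_I$, we say that $G$ is \textit{contracted}, with \textit{head} $c$. For any chain $G$ as above, the divisor $\overline G=G+\sum c_iE_i$ satisfies
\begin{equation} \label{adj}
K_Y\cdot G=P\cdot G+\sum c_i, \qquad \overline G^2+P\cdot G=-2+\sum c_i(c_i-1).
\end{equation}
In particular, a $(-2)$-curve which is not contracted is orthogonal to all the $E_i$, and so it meets no contracted curve.

\subsection{Long diagrams}

Fix a non Du Val point of $W$. Let $Y\to W$ be the minimal resolution at this point, with T-chain $C=C_1+\cdots+C_r$ oriented as in (T3). At the other singular points, let it be the crepant partial resolution with at most Wahl singularities \cite{BC94}. The pull-back of $K_W$ is $L=K_Y+\sum\alpha_jC_j$. The divisor $E_i$ is effective with $K_Y\cdot E_i=-1$, while $K_Y$ is nef over $W$. Hence $L\cdot E_i>0$, that is,
\begin{equation} \label{positive}
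\sum_j\alpha_j\,C_j\cdot E_i>1.
\end{equation}

Two components of $C$ cannot have the same head, since their intersection would be negative. So for each $i$ at most one $C_j\cdot E_i$ is negative, and then it equals $-1$. By \eqref{positive}, the positive ones add up to at least $2$. Therefore
$$\epsilon_i:=(K_Y+C)\cdot E_i=C\cdot E_i-1\geq0,$$
and if $\epsilon_i=0$, then $r\geq2$ and $i$ is the head of a component of $C$. If $r\geq2$ and $C_j=E_c-E_I$, then intersecting with $K_Y$ and with $K_Y+C$ gives
\begin{equation} \label{prox}
|I|=b_j-1, \qquad \sum_{i\in I}\epsilon_i=
\begin{cases}\epsilon_c &\text{if } 1<j<r,\\ \epsilon_c+1&\text{if } j=1,r.\end{cases}
\end{equation}

\begin{notation}
We put $\lambda=P\cdot C$ and $\mu=2P^2+\lambda$. We let $\delta$ be the number of $i$ with $\epsilon_i=0$. These are nonnegative integers.
\end{notation}

By (T1), we have $K_Y\cdot(K_Y+C)=v+1$ and $K_Y\cdot C=r-d+2$. Thus
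\begin{equation} \label{sums}
v+1=P^2+\lambda+\sum\epsilon_i, \qquad r-d+2=\lambda+\sum(\epsilon_i+1).
\end{equation}
It follows that
\begin{equation} \label{basic}
r-d\leq 2v-\mu+\delta,
\end{equation}
with equality only if all $\epsilon_i\leq1$.

\begin{definition}
We have a \textbf{long diagram} if $\delta=s\geq1$ and, after renaming some of the $E_i$ as $E_0,\ldots,E_s$, the following hold:
\begin{itemize}
\item $C_j=E_j-E_{j-1}$ and $\epsilon_j=0$ for $1\leq j\leq s$;
\item $E_0\cdot C_1=E_0\cdot C_g=1$ for some $s<g<r$, and $E_0\cdot C_j=0$ for all other $j$.
\end{itemize}
\end{definition}

This is a numerical form of the long diagram of type II in \cite{RU19}.

\begin{lemma} \label{long}
If $\delta\geq1$, then either we have a long diagram, or $\delta=1$ and $\sum\epsilon_i\geq2$.
\end{lemma}

\begin{proof}
Let $E_1,\ldots,E_\delta$ be the divisors with $\epsilon_i=0$, in nondecreasing order of degree for an ample class. Let $R_i=E_i-E_{I_i}$ be the component of $C$ with head $i$. The divisors indexed by $I_i$ have smaller degree than $E_i$. By \eqref{prox}, the set $I_i$ is not empty. It consists of a subset of $\{1,\ldots,i-1\}$ and, exactly when $R_i$ is an end of $C$, one more index with $\epsilon=1$. So $R_1$ is an end and a $(-2)$-curve. We write $R_1=C_1=E_1-E_0$, where $\epsilon_0=1$.

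\underline{Case (1)}: $0$ is the head of some $C_j$. Since $0\leq C_j\cdot E_1=-1+C_j\cdot C_1$, we have $j=2$, and \eqref{prox} for $C_2$ gives $\sum\epsilon_i\geq2$. Suppose that $\delta\geq2$. As $b_r\geq3$, we must have $1\in I_2$. Since $R_2\neq C_1,C_2$, we have $R_2\cdot C_1=0$, and so $0\in I_2$. Thus $R_2=C_r=E_2-E_1-E_0$. Comparing degrees gives $C_2\cdot E_1=C_2\cdot E_2=0$. So $C_2\cdot C_r=1$ and $r=3$. But then $C\cdot E_0=1-1+1$, contradicting $\epsilon_0=1$.

\underline{Case (2)}: $0$ is not a head. Then $E_0\cdot C_1=E_0\cdot C_g=1$ for some $g>1$, and the other $E_0\cdot C_j$ vanish. We have $g<r$ by \eqref{positive}, because $\alpha_1+\alpha_r=1$.

Assume that $R_j=C_j=E_j-E_{j-1}$ for $1\leq j\leq i$. Then
$$E_j\cdot C_k=(E_0+C_1+\cdots+C_j)\cdot C_k \qquad (0\leq j\leq i).$$
Suppose that $i<\delta$, and let $R_{i+1}=C_k$, so that $k>i$. If $k=g$, then $0\in I_{i+1}$, which is impossible since $C_g$ is not an end. Hence $I_{i+1}\cap\{0,\ldots,i\}$ is $\{i\}$ if $k=i+1$, and is empty otherwise. If $k=r$, we get $b_r=2$ or $C=[2,\ldots,2,3]$, and neither happens for a T-chain. So $k=i+1<r$ and $C_{i+1}=E_{i+1}-E_i$.

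By induction, $C_j=E_j-E_{j-1}$ for all $j\leq\delta$. Thus $\delta\leq s$ and $\delta<g$. If $\delta<s$, then the $(-2)$-curve $C_{\delta+1}$ meets $E_\delta$ positively, so it equals $E_c-E_\delta$ for some $c$. By \eqref{prox} we have $\epsilon_c=0$. This is absurd, since $1,\ldots,\delta$ are the heads of other components.
\end{proof}

For a long diagram, let $\cI$ be the set of indices other than $0,\ldots,s$, and put
$$T=C_{s+1}+\cdots+C_{r-1}, \qquad \tau=r-d-2s.$$
We have $T\cdot E_j=1$ for $0\leq j<s$, $T\cdot E_s=2$, and $C_r\cdot E_j=0$ for $0\leq j\leq s$. So $T$ is not contracted. From $r-d+2=K_Y\cdot T+K_Y\cdot C_r$ we get
\begin{equation} \label{tau}
\tau=P\cdot T+\sum_{i\in\cI}T\cdot E_i+(K_Y\cdot C_r-s),
\end{equation}
and all the terms on the right are nonnegative.

\begin{theorem} \label{four}
We have $r-d\leq4v-2\mu$. If there is a long diagram, then $r-d\leq4v-2\mu-\tau$.
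\end{theorem}

\begin{proof}
Doubling \eqref{basic} gives $r-d\leq4v-2\mu-(r-d-2\delta)$. The number $r-d-2\delta$ is nonnegative if $\delta=0$, and it equals $\tau$ for a long diagram. In the remaining case of Lemma \ref{long}, we have $r-d\geq2$ by \eqref{sums}.
\end{proof}

\begin{lemma} \label{string}
Assume that $r-d>3v+3$. Then there is a long diagram with $s>v+3$. The string of $C_g$ is nonempty and orthogonal to all the $E_i$, and $s\leq\rho(S)+1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{basic} and Lemma \ref{long}. The curve $C_g$ meets $E_0,\ldots,E_s$ positively. So $b_g\geq s+2$, and $b_g\geq s+3$ if $C_g$ is not contracted. Since $g<r$, it has a string by (T3), of length $p\geq b_g-5\geq s-3$.

The curves of the string are either all contracted or all orthogonal to every $E_i$. In the first case their heads are $p$ distinct elements of $\cI$. Then $v+1\geq\sum\epsilon_i\geq p+1\geq s-2$, a contradiction. So we are in the second case. By (T3), either $p\geq b_g-4$, or the string is adjacent to $C_g$, which is then not contracted. Either way $p\geq s-2$. The string and the $E_i$ span a negative definite space of dimension $p+m$, and so $p\leq\rho(Y)-m-1\leq\rho(S)-1$.
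\end{proof}

\subsection{Comparison with $S$}

Let $D\subset X$ be the sum of the T-chains of all non Du Val points of $W$, and write $\phi^*K_W=K_X+\Delta$. When $S$ has an elliptic fibration, $F$ denotes a general fibre, in $S$ or in $X$. Then $\Delta\cdot F=\phi^*K_W\cdot F>0$, so there is a horizontal rational curve, and the base is $\P^1$. If moreover $p_g\geq1$, then $\chi=p_g+1$ and $\rho(S)\leq h^{1,1}(S)=10\chi$.

\begin{lemma} \label{mu}
\begin{itemize}
\item[1.] If $\kappa(S)=2$ and $r>d$, then $\lambda\geq1$, and so $\mu\geq2K_S^2+1$.
\item[2.] If $\kappa(S)=1$, then $\mu\geq\max\{1,\chi-2\}$. If in addition $D\cdot F\geq2$, then $\mu\geq\max\{\chi-1,2\chi-5\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $P\cdot L=P^2+\sum\alpha_jP\cdot C_j$. Let $\kappa(S)=2$ and $\lambda=0$. Then $P\cdot L=P^2>0$, and the Hodge index theorem gives $P^2\geq v$. So $r=d$ by Theorem \ref{four}.

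Let $\kappa(S)=1$. By Corollary \ref{curves}, $P\cdot L\geq\pi^*K_S\cdot\Delta>0$. Hence $\mu\geq1$, and we may assume that $\chi\geq3$. The canonical bundle formula gives
$$\mu>P\cdot L\geq(\chi-2)\,\Delta\cdot F.$$
Let $A$ be a horizontal component of $D$, with coefficient $\alpha$ in $\Delta$. We have $K_X\cdot A\geq(\chi-2)A\cdot F>0$. By (T2), $\alpha\geq\frac12$ and $(\chi-2)\,\alpha A\cdot F\geq(\chi-2)A\cdot F-1$. The claims follow by applying these two estimates to one or two horizontal components.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{kodaira}]
Parts 1 and 2 follow from Theorem \ref{four} and Lemma \ref{mu}. So does part 4, because $\mu\geq p_g-1$ in every case. For $\kappa(S)=2$ this comes from $\mu\geq2K_S^2$ and Noether's inequality.

For part 3 we may assume that $r>d$, so that $\lambda\geq1$. Put $w=v-P^2\leq v-K_S^2$. If $\delta=0$, then \eqref{basic} gives $r-d\leq2w-1$, which is enough. If $\delta=1$ and $\sum\epsilon_i\geq2$, then $w\geq2$ by \eqref{sums}, and $r-d\leq2w\leq4w-4$. For a long diagram we have $r-d\leq4w-2\lambda-\tau$, so we must exclude $\lambda=1$ with $\tau\leq1$.

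Let $G$ be a subchain of $C$ with some $G\cdot E_i\geq2$. Then $\overline G$ is a nonzero effective divisor on $Y$. As $P^2>0$, \eqref{adj} and the Hodge index theorem give $P\cdot G\geq1$. Applied to $T$, this shows that $P\cdot T=1$ and $P\cdot C_r=0$. By \eqref{tau}, $T\cdot E_i=0$ for all $i\in\cI$. Since $K_Y\cdot C_r>0$, there is some $i\in\cI$, and $C_r\cdot E_i=C\cdot E_i\geq2$. Hence $P\cdot C_r\geq1$, a contradiction.
\end{proof}

We call a fibre of $S\to\P^1$ \textit{full} if it is reduced and contained in $\pi(D)$. For $\chi\geq3$ and $D\cdot F=1$, the next lemma is contained in the classification of small surfaces in \cite{MNU24}. We give a direct proof which includes K3 surfaces.

\begin{lemma} \label{small}
Suppose that $S\to\P^1$ is an elliptic fibration without multiple fibres, and that $\chi\geq2$.
\begin{itemize}
\item[1.] If $\lfloor2\Delta\rfloor\cdot F\leq1$, then the number $N$ of full fibres is at least $v-\chi+3$.
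\item[2.] If $D\cdot F=1$, then $3v\leq14\chi-3$. If equality holds, then all ends of T-chains have self-intersection at least $-5$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $K_S\sim(\chi-2)F$. By Riemann-Roch,
$$\chi+v\leq h^0(W,2K_W)\leq h^0\big(S,(2\chi-4)F+\pi_*\lfloor2\Delta\rfloor\big).$$
The divisor $\pi_*\lfloor2\Delta\rfloor$ is reduced. The rational functions in the last space have at most one simple pole on a general fibre, so they come from $\P^1$. Hence its dimension is at most $2\chi-3+N$. This proves part 1.

Let $D\cdot F=1$, and let $\sigma\subset D$ be the section. For a fibre $F_t$ of $X\to\P^1$, let $n_t$ be the number of its components which are not in $D$. Let $w_t$ be $e(F_t)$ minus the number of its components in $D$. Then $w_t=n_t+1-b_1(F_t)\geq0$, where $b_1$ is the first Betti number, and $w_t\geq n_t\geq1$ if the fibre in $S$ is singular. Noether's formula and (T1) give
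$$12\chi-v\geq\sum_tw_t-1.$$

On each full fibre, $\pi$ blows up a singular point, because $D$ is a disjoint union of chains. If the fibre contains no neighbor of $\sigma$ in $D$, then $\pi$ also blows up its intersection with the section. There is a $(-1)$-curve over each of these points. So $w_t\geq1$ for all full fibres, and $w_t\geq2$ for all but at most two. Therefore $12\chi-v\geq2N-3\geq2v-2\chi+3$, which is the inequality.

Suppose that equality holds. Then all singular fibres of $S$ are full and of type $I_k$. Two of them contain a neighbor of $\sigma$ and have $n_t=1$, and the others have $n_t=2$. In each of them one node is blown up, and exactly one curve $\Theta$ over it is not in $D$. If $n_t=2$, then the other curve $\Theta'$ not in $D$ meets $\sigma$. Both are $(-1)$-curves.

Since $K_X+\Delta$ is nef and $\Delta$ has coefficients less than $1$, every blow-up in $\pi$ takes place at a singular point of the image of $D$. So $F_t\cup\sigma$ is a cycle containing $\Theta$, with a tail attached at the component $G$ which meets the section in $S$. The tail is either $\sigma$ alone, or a possibly empty chain of $(-2)$-curves followed by $\Theta'$ and $\sigma$.

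If $\Theta'$ met $G$, then $\Theta$ would join the two ends of a T-chain, and $\phi^*K_W\cdot\Theta=0$. This is impossible. So $G$ has a neighbor in $D$ on the tail, and therefore $\Theta$ meets $G$. The curves over the node then form a chain $[1,2,\ldots,2]$. The T-chain through $G$ ends at the other neighbor of $\Theta$. That is a $(-2)$-curve, a $(-3)$-curve, or $G$ itself, in which case $k=1$ and $G^2\geq-5$. Every other end of a T-chain is a $(-2)$-curve on a tail.
\end{proof}

\begin{lemma} \label{k3}
Suppose that $S$ is a K3 surface, $v\geq9$, and $r-d\geq4v-1$. Then $v=9$ and $r-d=35$.
\end{lemma}

\begin{proof}
Lemma \ref{string} applies. By Theorem \ref{four}, we have $\mu=0$ and $\tau\leq1$. So $P^2=P\cdot L=0$, and $P\equiv0$. By parity, $r-d=4v-\tau$ and $s=2v-\tau$. Equality holds in \eqref{basic}. Thus $\epsilon_i=1$ for $i\in\cI$, and $|\cI|=v$ by \eqref{sums}. There are at least two runs, so $K_Y\cdot C_r=s$, and \eqref{tau} gives $\sum_{i\in\cI}T\cdot E_i=\tau$. Hence $C_r\cdot E_i=2$ for $v-\tau$ indices in $\cI$, and $C_r\cdot E_i=1$ for the remaining $\tau$. By \eqref{adj}, $B=\overline{C_r}$ has $B^2=2(v-\tau)-2\geq14$.

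\underline{Step 1}: $g=r-1$. Suppose not. If $C_g$ were contracted, then \eqref{prox} would give $C_g=E_c-E_0-\cdots-E_s$ with $c\in\cI$, and so $C_g\cdot C_r>0$. Thus $C_g$ is not contracted. Write $T=T_1+T_2$ with $T_1=C_{s+1}+\cdots+C_g$. The chain $T_1$ is not contracted, because $T_1\cdot E_s=2$. The chain $T_2$ is orthogonal to $E_0,\ldots,E_s$.

Say $T_2$ is not contracted. Then $\overline{T_1}^2=0$ and $\overline{T_1}\cdot\overline{T_2}=1$. By the Hodge index theorem, $\overline{T_1}\cdot B\neq0$. This forces $T_1\cdot E_i=1$ for one $i\in\cI$, and so $\overline{T_1}\cdot B=1$ and $\overline{T_2}=T_2$. Now $(B-T_2)\cdot\overline{T_1}=0$ and $(B-T_2)^2=B^2-4>0$, which contradicts the Hodge index theorem.

Say $T_2$ is contracted. As $(K_Y+C)\cdot T_2=0$, we have $T_2=E_c-E_{c'}$ with $c,c'\in\cI$. So $T_2$ consists of $(-2)$-curves, and it is the string of run $h-1$. In particular $u_{h-1}\geq2$. By Lemma \ref{string} it is not the string of $C_g$, so $C_g$ is raised by a run $i<h-1$. From $C_g\cdot T_2=1$ we get $C_g\cdot E_c\geq1$. Hence $b_g\geq s+4$ and $u_i\geq s$. Then $r-d\geq2s+2$, a contradiction.

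\underline{Step 2}: $v=9$. By Step 1, $u_{h-1}=1$, and $h\geq3$ because $r-d\geq2s$. So $b_{s+1}=3$, the curve $C_g$ is raised by run $h-2$, and its string comes right after $C_{s+1}$. Therefore $C_{s+1}$ is not contracted, and it is orthogonal to all $E_i$ other than $E_s$. If $C_g$ were contracted, we would get $C_g\cdot C_{s+1}=-1$. So $b_g\geq s+3$. If $h\geq4$, then $u_{h-2}\geq s+1$ and $r-d\geq2s+3$. Hence $h=3$ and $u_1=s+\tau-1$.

The divisor $\overline{C_{s+1}}$ and the string span a root lattice $A_{s+\tau-1}$, which is orthogonal to $\overline T$ and to $B$. Also $\overline T^2=0$ and $\overline T\cdot B=1+\tau$. So $20\geq\rho(Y)-m\geq s+\tau+1=2v+1$.

\underline{Step 3}: $\tau=1$. Suppose that $\tau=0$. Then $b_g\geq u_1+4$, so $d=1$, and $T$ consists of $C_{s+1}$, the string, and $C_g$. As $\overline T\cdot T=0$, the divisor $\overline T$ is orthogonal to all $C_j$ with $j<r$. Thus $L\cdot\overline T=\alpha_r<1$.

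Let $\tilde T$ be a lift of the effective divisor $\overline T$ to $V$. It is effective, and $\chi(\O_V(\tilde T))=\chi(\O_Y(\overline T))=2$. Suppose that $h^2(\O_V(\tilde T))\neq0$. Then $\tilde T$ is contained in $\sum e_j$, the only member of $|K_V|$. So $\tilde T=\sum c_je_j$, and Riemann-Roch gives $c_j\in\{0,1\}$. Hence $\overline T\in\cB(Y)$, and so $\overline T\in\cB(Y_{\min})$. But $\cB(Y_{\min})=\{0\}$, because the image of $\sum e_j$ in $Y_{\min}$ is effective and numerically trivial. This contradiction shows that $h^0(\O_V(\tilde T))\geq2$.

A moving component of $|\tilde T|$ gives an irreducible nef curve $F$ on $X$ with $K_X\cdot F+\Delta\cdot F<1$. Then $K_X\cdot F=0$, and $F^2=0$ by the Hodge index theorem. So $F$ is a fibre of an elliptic fibration on $S$, with $\Delta\cdot F<1$. By Lemma \ref{small}, there are at least $10$ full fibres, and $D\cdot F\geq2$ because $27>14\chi-3$. Thus some horizontal component of $D$ has coefficient less than $\frac12$. It is a $(-2)$-curve by (T2), so it avoids the exceptional locus of $\pi$. Then it has a neighbor in $D$ in each full fibre, which is impossible in a chain.
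\end{proof}

If $\kappa(S)=2$ and $r>d$, then Noether's inequality and Lemma \ref{mu} give
\begin{equation} \label{gt}
\rho(S)\leq h^{1,1}(S)\leq10p_g+10-K_S^2\leq4K_S^2+30\leq2\mu+28, \qquad \mu\geq3.
\end{equation}

\begin{proof}[Proof of the inequalities in Theorem \ref{main}]
Part 1 is contained in Theorem \ref{four}. Let $v\geq9$, so that $\chi\geq2$ by \eqref{bmy}. Put $\nu=\lceil(3v-24)/14\rceil\geq1$; then $3v\geq14\nu+11$. We assume that $r-d\geq4v-2\nu+1$, and we show that $v=9$ and $r-d=35$.

We have $r-d>3v+3$, so Lemma \ref{string} applies. Theorem \ref{four} gives $\mu\leq\nu-1$. Together with \eqref{basic}, we obtain
\begin{equation} \label{final}
\rho(S)+1\geq s\geq2(v-\nu)+\mu+1\geq2\left\lceil\frac{11(\nu+1)}{3}\right\rceil+\mu+1\geq\frac{25\mu+47}{3}.
\end{equation}

\underline{$\kappa(S)=2$}. By \eqref{gt} and \eqref{final} we have $19\mu\leq40$ and $\mu\geq3$, which is impossible.

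\underline{$\kappa(S)=1$ and $D\cdot F\geq2$}. For $\chi=2,3,4$, Lemma \ref{mu} gives $\mu\geq1,2,3$, and \eqref{final} gives $s\geq24,33,42$ respectively. For $\chi\geq5$, we use $\mu\geq2\chi-5$ to get $s\geq(50\chi-78)/3$. In all cases $s>10\chi+1\geq\rho(S)+1$, a contradiction.

\underline{$\kappa(S)=1$ and $D\cdot F=1$}. We have $b_r\geq s+2>5$, so Lemma \ref{small} gives $3v\leq14\chi-4$. Then $\nu\leq\chi-2\leq\mu$, a contradiction.

\underline{$\kappa(S)=0$}. Here $S$ is a K3 surface. As $\rho(S)\leq20$, \eqref{final} forces $\nu=1$, and we conclude by Lemma \ref{k3}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{one}]
Here $Y=X$, $D=C$ and $P=\pi^*K_S$. Since $r-d\leq4v$, we may assume that $v\geq11$, and so $\chi\geq2$. We may also assume that $r-d>3v+3$, so that $\delta=s\leq\rho(S)+1$.

We claim that $s\leq5\mu+21$. This is clear for a K3 surface, and it follows from \eqref{gt} if $\kappa(S)=2$. Let $\kappa(S)=1$, so that $\mu\geq(\chi-2)\,C\cdot F$. If $C\cdot F=1$, then there are at most two full fibres. Lemma \ref{small} gives $\mu\geq\chi-2\geq v-1$, and so $r-d\leq2v+2$, contrary to our assumption. Hence $\mu\geq2\chi-4$, and $s\leq10\chi+1\leq5\mu+21$.

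By \eqref{basic} and Theorem \ref{four}, $3(r-d)\leq(2v+4\mu+21)+2(4v-2\mu)=10v+21$.
\end{proof}

\section{Optimal surfaces} \label{optimal}

In a chain, $2^k$ stands for $k$ consecutive $2$'s. To blow up a point \textit{$k$ times along} a curve $G$ means to blow up the point, and then $k-1$ times the intersection of $G$ with the last exceptional curve. We keep the same name for strict transforms.

Each construction starts from an elliptic surface $S\to\P^1$ with $K_S$ nef. It produces $\pi\colon X\to S$ and a disjoint union $D$ of Wahl chains, with $\Delta$ as before. The divisor $D$ contains the strict transform of a whole fibre, and all $\pi$-exceptional curves other than $(-1)$-curves.

\begin{lemma} \label{ample}
Suppose that $(K_X+\Delta)^2>0$, and that $\Delta\cdot\Theta>1$ for each $\pi$-exceptional $(-1)$-curve $\Theta$. Then contracting $D$, and the $(-2)$-curves in fibres which are disjoint from $D$, gives a surface $W$ with T-singularities and $K_W$ ample.
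\end{lemma}

\begin{proof}
Let $A$ be an irreducible curve which is neither $\pi$-exceptional nor in $D$. Then $K_X\cdot A\geq0$ and $\Delta\cdot A\geq0$. So $K_X+\Delta$ is nef and big. If both numbers vanish, then $A$ is a $(-2)$-curve which misses $D$ and the exceptional locus of $\pi$. It therefore misses a whole fibre, and so it lies in a fibre. We conclude by Artin's contractibility criterion and the Nakai-Moishezon criterion.
\end{proof}

In each case below, one $(-1)$-curve joins the end $C_1$ of the main chain to the curve $G$ which comes from the initial $[4]$. By (T2), its intersection with $\Delta$ is greater than $\alpha_1+\alpha_r=1$. So we only check the other $(-1)$-curves.

\subsection{Case $K_W^2\neq9$}

We realize equality in part 4 of Theorem \ref{kodaira}. Taking $p_g=1+\max\{0,\lceil(3v-24)/14\rceil\}$ then gives equality in Theorem \ref{main} for all $v\neq9$. For $p_g\geq2$ these are small surfaces in the sense of \cite{MNU24}.

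Let $p_g$ and $v$ be positive integers with $p_g-1\leq v\leq(14p_g+10)/3$. Put
$$\chi=p_g+1,\qquad k=v-\chi+2\geq0,\qquad s=v+k.$$
Then $s+k\leq12\chi$ and $s<9\chi$. If $s=1$, then $(v,p_g)=(1,2)$, and we take the surface with the chain $[2,5,3]$ from \cite[Section 3.2]{RU19}. So let $s\geq2$.

There is an elliptic surface $S\to\P^1$ with a section $\sigma$, whose singular fibres are one $I_s$ and $12\chi-s$ of type $I_1$. To see this, consider the $j$-invariant of $y^2+t^\chi xy+y=x^3$. It has degree $12\chi$, one pole of order $9\chi$, and $3\chi$ simple poles. Its multiplicities over $0$ are divisible by $3$, and those over $1728$ are even. In its monodromy, write the $9\chi$-cycle as the product of an $s$-cycle and $9\chi-s$ transpositions, and place the transpositions over new branch points. The Riemann existence theorem gives a connected cover $j$, again of genus zero. We can write $j=1728\,c_4^3/(c_4^3-c_6^2)$ with coprime binary forms of degrees $4\chi$ and $6\chi$. They define the required $S$, and $\sigma^2=-\chi$.

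Let $G$ be the component of $I_s$ which meets $\sigma$. We blow up a node of $I_s$ on $G$, $s+1$ times along $G$. In each of $k$ fibres of type $I_1$, we blow up the node once, and the intersection with $\sigma$ twice along $\sigma$. We obtain $k$ chains $[2,5]$, and the chain
$$[2^s,3,2^{s-2},s+3,s+2],$$
which ends with $G$ and $\sigma$. It is the Wahl chain with runs $s-1,1,s$, and it has $1-\alpha_r=\frac{s+1}{s^2+3s+1}<\frac13$.

The coefficients of $[2,5]$ are $\frac13$ and $\frac23$. So the $(-1)$-curves in the $k$ nodal fibres have $\Delta\cdot\Theta$ equal to $\frac43$ or to $\frac13+\alpha_r>1$. We made $s+1+3k$ blow-ups, and $D$ has $2s+1+2k$ components. Lemma \ref{ample} gives a surface $W$ with
$$K_W^2=s-k=v,\qquad r-d=2s=4v-2p_g+2.$$

\subsection{Case $K_W^2=9$}

Let $S$ be the K3 surface $y^2+t^2xy+y=x^3$. It has six fibres $I_1$ over $t^6=27$, and one $I_{18}$ over $t=\infty$. Consider the two sections
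$$Q_\pm\colon\quad (x,y)=(-t^{-2},\pm\sqrt{-1}\,t^{-3}).$$
For finite $t$ they meet only at the origin of the smooth fibre $t=0$. They are transversal there, since $x/y=\pm\sqrt{-1}\,t$.

At infinity, put $w=1/t$, $p=w^{-3}y$ and $p'=w^{-3}(y+t^2x+1)$. The equation becomes $pp'=(w^3(p'-p)-1)^3$. The curve $\{w=0,\ pp'=-1\}$ is an open part of the component $G$ of $I_{18}$ opposite to the identity component. The sections $Q_\pm$ meet it at the distinct points $p=\pm\sqrt{-1}$.

Choose four nodal fibres $N_1,\ldots,N_4$. We blow up
\begin{itemize}
\item a node of $I_{18}$ on $G$, $18$ times along $G$, and the point $G\cap Q_-$ once;
\item for each $i$, the node of $N_i$ once, the point $N_i\cap Q_-$ once, and the point $N_i\cap Q_+$ three times along $Q_+$;
\item the point $Q_+\cap Q_-$, five times along $Q_+$.
\end{itemize}
Now $G^2=-21$, $Q_+^2=-19$, $Q_-^2=-8$ and $N_i^2=-6$. We obtain the disjoint Wahl chains
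$$[2^{17},3,2^{16},21,19],\qquad[2,2,2,2,8],\qquad\text{and four copies of }[2,2,6].$$
The first has runs $17,1,17$.

By (T2), the coefficients of $G$ and $Q_+$ in $\Delta$ exceed $\frac{16}{17}$. Those of $Q_-$ and $N_i$ are $\frac56$ and $\frac34$, and the opposite ends of their chains have $\frac16$ and $\frac14$. The $(-1)$-curves to be checked join $G$ to $Q_-$, $N_i$ to itself, $N_i$ to $Q_-$, or $Q_+$ to one of these opposite ends. So they all have $\Delta\cdot\Theta>1$. We made $44$ blow-ups, and $D$ has $36+5+12=53$ components. Lemma \ref{ample} gives $W$ with $K_W^2=9$ and $r-d=35$. This completes the proofs of Theorems \ref{main} and \ref{kodaira}.

\subsection{Case of one non Du Val singularity}

Let $k\geq2$. Let $p(t)$ and $q(t)$ be general polynomials of degrees $k-1$ and $2$, and put $U=qp^2$. Let $S$ be the elliptic surface
$$y^2=x\big(x^2+(3U+4t)x+t^2\big).$$
It has $\chi=k$, and its discriminant is a constant multiple of $t^4(3U+2t)(U+2t)$. So its singular fibres are an $I_4$ over $0$, an $I_{8k-4}$ over $\infty$, and $4k$ of type $I_1$.

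The curve $B=\{x=U\}$ has the equation $y^2=qp^2(2U+t)^2$. It is an irreducible rational bisection with $3k-1$ nodes. It meets the identity component $G$ of $I_{8k-4}$ transversally at two points, and it meets $I_4$ only in the identity component.

Put $s=8k-5$. We blow up the nodes of $B$, one point of $B\cap G$, and a node of $I_{8k-4}$ on $G$, the latter $s+1$ times along $G$. Then $K_X\cdot B=2(k-2)+2(3k-1)+1=s$. We obtain the chain
$$[2^s,3,2^{s-1},s+4,s+2],$$
which ends with $G$ and $B$. It is the Wahl chain with runs $s,1,s$. Both $G$ and $B$ have coefficient greater than $\frac12$, so the $(-1)$-curves joining $B$ to itself or to $G$ have $\Delta\cdot\Theta>1$. Lemma \ref{ample} gives a surface $W$ with this Wahl singularity and one $A_3$ point, and
$$K_W^2=(2s+2)-(s+3k+1)=5k-4,\qquad r-d=2s+1=16k-9.$$
This completes the proof of Theorem \ref{one}.

\begin{thebibliography}{MNU24}

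\bibitem[A94]{A94} V. Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. 5 (1994).

\bibitem[BC94]{BC94} K. Behnke, J. Christophersen, \emph{M-resolutions and deformations of quotient singularities}, Amer. J. Math. 116 (1994).

\bibitem[Bl95]{Bl95} R. Blache, \emph{Riemann-Roch theorem for normal surfaces and applications}, Abh. Math. Sem. Univ. Hamburg 65 (1995).

\bibitem[ES20]{ES20} J. D. Evans, I. Smith, \emph{Bounds on Wahl singularities from symplectic topology}, Algebr. Geom. 7 (2020), arXiv:1708.02268.

\bibitem[FRU23]{FRU23} F. Figueroa, J. Rana, G. Urz\'ua, \emph{Optimal bounds for many T-singularities in stable surfaces}, arXiv:2308.05624.

\bibitem[FS95]{FS95} R. Fintushel, R. Stern, \emph{Immersed spheres in $4$-manifolds and the immersed Thom conjecture}, Turkish J. Math. 19 (1995).

\bibitem[HTU17]{HTU17} P. Hacking, J. Tevelev, G. Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. 26 (2017).

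\bibitem[Ka88]{Ka88} Y. Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988).

\bibitem[KM92]{KM92} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem[KSB88]{KSB88} J. Koll\'ar, N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988).

\bibitem[La03]{La03} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003).

\bibitem[L99]{L99} Y. Lee, \emph{Numerical bounds for degenerations of surfaces of general type}, Internat. J. Math. 10 (1999).

\bibitem[Li69]{Li69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).

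\bibitem[Lo86]{Lo86} E. Looijenga, \emph{Riemann-Roch and smoothings of singularities}, Topology 25 (1986).

\bibitem[MNU24]{MNU24} V. Monreal, J. Negrete, G. Urz\'ua, \emph{Classification of Horikawa surfaces with T-singularities}, arXiv:2410.02943.

\bibitem[R17]{R17} J. Rana, \emph{A boundary divisor in the moduli spaces of stable quintic surfaces}, Internat. J. Math. 28 (2017), arXiv:1407.7148.

\bibitem[RU19]{RU19} J. Rana, G. Urz\'ua, \emph{Optimal bounds for T-singularities in stable surfaces}, Adv. Math. 345 (2019), arXiv:1708.02278.

\end{thebibliography}

\end{document}
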